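\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mZ}{\mathfrak{Z}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}

\newtheorem{theorem}{Theorem}[section]
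\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Zero sets of linear recurrences in positive characteristic:\\ Derksen's converse conjecture and sharp depth bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a module over a commutative ring, killed by an integer $\ell>0$. Dong and Shafrir (2026) proved that the zeros of an $n$-dimensional linear recurrence sequence in $M$ form an intersection of $p$-normal sets, one for each prime $p\mid\ell$. We strengthen this theorem in two ways.

First, we determine exactly which zero sets occur, for every $M$ and every $n$. In particular, all such intersections occur over $\Z_{/\ell}[X]$. For $n=1$ and $\ell$ prime, this proves a conjecture of Derksen (2007). We also classify the solution sets of linear-exponential equations, over rings and over fields.

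Second, we bound the number of independent powers of $p$ in the description, uniformly in the ring and the module. For a linear-exponential equation with $k$ terms and $n$ variables, the optimal bound is $n(k-2)$. For recurrences of order $d$ we obtain a bound below $(n+1)^2(d-1)/4$. Its values $d-2$, $2d-3$ and $4d-6$ in dimensions $1$, $2$ and $3$ are optimal.
\end{abstract}

\section{Introduction}

\subsection{Zero sets in positive characteristic}
The Skolem-Mahler-Lech theorem~\cite{Lech} says that a linear recurrence sequence over a field of characteristic $0$ has an ultimately periodic zero set. This is a complete answer, because every ultimately periodic set occurs. In characteristic $p$ there are more zero sets: the sequence $(X+1)^a-X^a-1$ over $\F_p(X)$ vanishes exactly at the powers of $p$. Derksen~\cite{Der} proved that over a field of characteristic $p$ every zero set is \emph{$p$-normal}. Up to finitely many elements, such a set is a finite union of arithmetic progressions and of sets
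\begin{equation}\label{eq:intro}
\N\cap\{c_0+c_1q^{k_1}+\cdots+c_rq^{k_r}\mid k_1,\ldots,k_r\in\N\},
\end{equation}
where $q$ is a power of $p$ and the $c_i$ are suitable rational numbers of either sign. Derksen and Masser~\cite{DM1,DM2} extended this to several variables. The definitions in $\Z^n$ and $\N^n$ are recalled in Section~\ref{sec:prelim}.

Now let $R$ be a commutative ring and $M$ an $R$-module. Write $E_j$ for the operator that increases the $j$-th argument of a function by one. A map $\gamma\colon\N^n\to M$ is an \emph{$n$-dimensional linear recurrence sequence of order $d$} if there are monic polynomials $g_1,\ldots,g_n\in R[T]$ of degree $d$ with $g_j(E_j)\gamma=0$ for all $j$. A \emph{linear-exponential map with $k$ terms} is a map
\[
f\colon\Z^n\to M,\qquad f(\ba)=\br_1^{\ba}m_1+\cdots+\br_k^{\ba}m_k,
\]
where $m_i\in M$, $\br_i\in(R^\times)^n$ and $\br_i^{\ba}=r_{i1}^{a_1}\cdots r_{in}^{a_n}$. We write $\mZ(\cdot)$ for the zero set of a map. Building on their papers~\cite{DS1,DS2}, Dong and Shafrir obtained the following.

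\begin{theorem}[Dong-Shafrir {\cite[Theorems~1.3 and~1.6]{DS3}}]\label{thm:DS}
Suppose $\ell M=0$ with $\ell>0$. The zero set of a linear-exponential map $\Z^n\to M$, or of a linear recurrence sequence $\N^n\to M$, has the form $\bigcap_{p\mid\ell}S_p$, where $S_p$ is effectively $p$-normal in $\Z^n$ or $\N^n$ respectively.
\end{theorem}

Effectivity is always meant under the computability assumptions of~\cite[Section~2.1]{DS3}, which hold for finitely presented $R$ and $M$. Theorem~\ref{thm:DS} does not say which intersections occur, nor how large the number $r$ in~\eqref{eq:intro} can be. These two questions are the subject of this paper.

\subsection{The converse problem}
The first question was raised by Derksen for classical sequences over fields.

\begin{conjecture}[Derksen {\cite[Conjecture~3.6]{Der}}]\label{conj}
Every $p$-normal subset of $\N$ is the zero set of a linear recurrence sequence over some field of characteristic $p$.
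\end{conjecture}

The closest earlier work concerns the dynamical Mordell-Lang problem. Corvaja, Ghioca, Scanlon and Zannier~\cite{CGSZ} realized $\{\sum_ic_iq^{k_i}\}$ as a return set in a torus when the $c_i$ are positive integers with sum less than $q/2$. Lee and Nam~\cite{LN} deduced that all sets~\eqref{eq:intro} with $c_1,\ldots,c_r>0$ are return sets of self-maps of tori, and their argument appears to adapt to recurrence sequences. It does not treat coefficients of mixed signs, and Xie and Yang~\cite[Section~6]{XY} record Conjecture~\ref{conj} as open. In higher dimension, Dong and Shafrir~\cite{DS1} encode linear equations in prime powers by $S$-unit equations. That reduction concerns solvability and may add variables, whereas here no variables may be added.

Our first theorem solves the converse problem in every dimension and for each individual module. Define
\[
\Pi(M)=\bigl\{p\text{ prime}\bigm| \text{there are $x\in R$, $m\in M$ with $pm=0$ and $\{x^km\mid k\in\N\}$ infinite}\bigr\}.
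\]
If $\ell M=0$, every prime in $\Pi(M)$ divides $\ell$. Call $P\subseteq\N^n$ \emph{ultimately periodic} if there are $t,N\geq1$ such that $\ba\in P\iff\ba+N\be_j\in P$ whenever $a_j\geq t$. Here $\be_j$ is the $j$-th unit vector.

\begin{theorem}[Classification of zero sets]\label{thm:class}
Let $M\neq0$ be a module over a commutative ring $R$. Suppose that $\ell M=0$ for some $\ell>0$, or that $n=1$. Then $S\subseteq\N^n$ is the zero set of a linear recurrence sequence $\N^n\to M$ if and only if
\[
S=P\cap\bigcap_{p\in\Pi_0}S_p,
\]
where $P$ is ultimately periodic, $\Pi_0\subseteq\Pi(M)$ is finite, and each $S_p$ is $p$-normal in $\N^n$.
\end{theorem}

Thus in dimension one no assumption on the characteristic is needed. For $n\geq2$ the assumption cannot be dropped, as the sequence $a_1-a_2^2$ over $\Z$ shows.

\begin{corollary}\label{cor}
Let $\ell\geq2$, and let $S_p\subseteq\N^n$ be $p$-normal for each prime $p\mid\ell$. One can compute a linear recurrence sequence over $\Z_{/\ell}[X]$ with zero set $\bigcap_{p\mid\ell}S_p$. In particular, Conjecture~\ref{conj} is true, and any field of characteristic $p$ that is not algebraic over $\F_p$ can be used.
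\end{corollary}

For linear-exponential maps, rings and fields give different answers. Over a field one obtains the \emph{complete} $p$-normal sets. In these, the exponents $k_i$ range over all of $\Z$ and the moduli of the congruences are prime to $p$ (Definition~\ref{def:complete}).

\begin{theorem}[Classification for linear-exponential equations]\label{thm:LE}
Let $S\subseteq\Z^n$.
\begin{enumerate}[nosep,label=(\roman*)]
\item $S$ is the zero set of a linear-exponential map over some module killed by $\ell$ if and only if $S=\bigcap_{p\mid\ell}S_p$, where each $S_p$ is $p$-normal.
\item $S$ is the zero set of a linear-exponential map over some field of characteristic $p$ if and only if $S$ is a complete $p$-normal set.
\end{enumerate}
\end{theorem}

The key step is Proposition~\ref{prop:twosided}. We replace the Frobenius powers of $X$ by arbitrary points of the projective line and then eliminate these points. An independence statement (Lemma~\ref{lem:indep}) identifies the unwanted solutions this creates, and a congruence removes them. Two devices are borrowed: the bases $X+\alpha$ with $\alpha$ in a finite field are used in~\cite{CGSZ}, and splitting the exponents into residue classes followed by a cyclic shift is used in~\cite{LN}.

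\subsection{The number of powers of $p$}
We say that a $p$-normal set has \emph{depth} at most $r$ if it can be written with at most $r$ exponents $k_i$ in each piece. Derksen calls this the order of the set. Over a field, he proved the bound $d-2$ for classical sequences of order $d$~\cite[Theorem~1.8]{Der}, and the bound for $k$-term equations in~\cite{DM1} is $k-2$. The reduction to fields in~\cite{DS3} produces equations whose number of terms grows with the nilpotency index of the ring. We show that the depth is nevertheless bounded independently of the ring. Put
\[
B(n,d)=\max_{1\leq s\leq n}s\bigl((n+1-s)(d-1)-1\bigr).
\]
For $d\geq2$ we have $B(1,d)=d-2$, $B(2,d)=2d-3$, $B(3,d)=4d-6$, and always $B(n,d)<(n+1)^2(d-1)/4$. A module is \emph{coprimary} if each ring element acts on it either injectively or nilpotently. Fields and the rings $\Z_{/p^e}[X]$ are examples.

\begin{theorem}[Depth bounds]\label{thm:depth}
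In Theorem~\ref{thm:DS}, the sets $S_p$ can be computed with depth at most the following.
\begin{center}\upshape
\begin{tabular}{l|cc}
&arbitrary $M$&coprimary $M$\\\hline
linear-exponential map with $k\geq2$ terms&$n(k-2)$&$k-2$\\
linear recurrence sequence of order $d\geq2$&$B(n,d)$&$n(d-1)-1$
\end{tabular}
\end{center}
The bounds $n(k-2)$, $k-2$ and $n(d-1)-1$ are optimal for all $p,n,k,d$. The bound $B(n,d)$ is optimal for all $p,d$ when $n\leq3$.
\end{theorem}

Even over a field, counting the terms of a sequence with simple roots would give $d^n-2$ in place of $n(d-1)-1$. We do not determine the optimal replacement for $B(n,d)$ when $n\geq4$. Nor do we study here how to decide whether $\bigcap_pS_p$ is empty; see~\cite[Section~4.2]{DS3} for that problem.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects definitions and standard facts. Section~\ref{sec:realize} contains the main construction and proves Theorem~\ref{thm:LE}. Section~\ref{sec:class} deduces Theorem~\ref{thm:class} and Corollary~\ref{cor}. Section~\ref{sec:depth} proves Theorem~\ref{thm:depth} and can be read directly after Section~\ref{sec:prelim}.

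\section{Preliminaries}\label{sec:prelim}

Rings are commutative with $1$, $\Z_{/\ell}=\Z/\ell\Z$, and $\N$ contains $0$. The letters $q$ and $Q$ denote powers $p^e$, $e\geq1$, of a prime $p$. We write $\|\cdot\|$ for the maximum norm.

\subsection{$p$-normal sets}
We follow~\cite{DM2,DS3}, keeping track of the depth.

\begin{definition}
An \emph{elementary $p$-nested set} is a subset of $\Z^n$ of the form
\begin{equation}\label{eq:nested}
D=\{\ba_0+q^{k_1}\ba_1+\cdots+q^{k_r}\ba_r\mid k_1,\ldots,k_r\in\N\},\qquad\ba_0,\ldots,\ba_r\in\Q^n.
\end{equation}
Its sum $H+D$ with a subgroup $H\leq\Z^n$ is called \emph{$p$-succinct}. A finite union of $p$-succinct sets is \emph{$p$-normal in $\Z^n$}. It has \emph{depth at most $r$} if it has such a presentation with at most $r$ exponents in each piece.

A \emph{cell of level $t$} in $\N^n$ is a product of $n$ sets, each of which is a singleton $\{b\}$ with $b<t$ or the ray $\{a\in\N\mid a\geq t\}$. A set is \emph{$p$-normal in $\N^n$} (of depth at most $r$) if, for some $t$, it agrees on each cell of level $t$ with a $p$-normal subset of $\Z^n$ (of depth at most $r$).\hfill$\blacksquare$
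\end{definition}

In~\eqref{eq:nested} the vectors $(q-1)\ba_i$, $i\geq1$, are differences of elements of $D$, so they lie in $\Z^n$. Both classes of $p$-normal sets are stable under finite unions and intersections~\cite[Lemma~2.4 and Section~4.2]{DS3}. An ultimately periodic set agrees on each cell of a suitable level with a union of cosets of some $N\Z^n$, so it is $p$-normal for every $p$. Finally, $p$-normal sets are definable in $\langle\Z;0,1,<,+,p^{\N}\rangle$, whose first-order theory is decidable~\cite{BHMV}. Hence equality of two given $p$-normal sets is decidable.

\begin{lemma}\label{lem:product}
A $p$-normal subset of $\Z^n$ is a finite union of sets each of which, in a suitable basis of $\Z^n$, has the form $(\bb+m\Z^s)\times D$, with $m\geq1$ and $D\subseteq\Z^{n-s}$ elementary $p$-nested.
\end{lemma}
\begin{proof}
Consider one set $H+D$. Choose a basis and $m\geq1$ with $m\Z^s\times\{0\}\subseteq H\subseteq\Z^s\times\{0\}$. Splitting $H$ into cosets, we may assume $H=m\Z^s\times\{0\}$. Choose $N\geq1$ such that $q^{k+N}\ba_i\equiv q^k\ba_i\pmod{m\Z^n}$ for all $k\geq N$ and $i\geq1$. Split $D$ by requiring each $k_i$ either to take a fixed value below $N$, or to lie in a fixed progression $\kappa_i+N\N$ with $N\leq\kappa_i<2N$. Each piece $D'$ is elementary $p$-nested and lies in one coset of $m\Z^n$. So $H+D'$ is the product of a coset of $m\Z^s$ with the projection of $D'$ to $\Z^{n-s}$.
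\end{proof}

\begin{definition}\label{def:complete}
For $D$ as in~\eqref{eq:nested}, let $\widehat D$ be the set of \emph{integer} vectors $\ba_0+\sum_iq^{k_i}\ba_i$ with $k_1,\ldots,k_r\in\Z$. A \emph{complete $p$-normal set} is a finite union of sets each of which, in a suitable basis of $\Z^n$, has the form $(\bb+m\Z^s)\times\widehat D$ with $p\nmid m$.\hfill$\blacksquare$
\end{definition}

\subsection{Frobenius powers}
We record three elementary facts.

\begin{lemma}[Cyclic shift]\label{lem:shift}
Given at most $m$ integers $\kappa_i$ and a modulus $N\geq1$, there is $u\in\N$ such that every $\kappa_i+u$ is congruent modulo $N$ to an integer in $[0,N-N/m]$.
\end{lemma}
\begin{proof}
The $\kappa_i$ cut the circle $\mathbb R/N\Z$ into at most $m$ arcs. Translate the upper endpoint of a longest arc to $0$.
\end{proof}

\begin{lemma}\label{lem:moore}
Let $F$ be algebraically closed of characteristic $p$, and let $m_i,y_i\in F$ be finitely many elements. The following are equivalent:
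\begin{enumerate}[nosep,label=(\alph*)]
\item $\sum_im_iy_i^{q^k}=0$ for all $k\in\N$;
\item $\sum_im_iy_i^{q^k}=0$ for all $k\in\Z$;
\item $\sum_im_i\otimes y_i=0$ in $F\otimes_{\F_q}F$.
\end{enumerate}
\end{lemma}
\begin{proof}
The maps $(m,y)\mapsto my^{q^k}$ are $\F_q$-bilinear, so the sums depend only on the tensor. This gives (c)$\Rightarrow$(b)$\Rightarrow$(a). For (a)$\Rightarrow$(c), rewrite the tensor so that $y_1,\ldots,y_s$ are linearly independent over $\F_q$. The Moore matrix $(y_i^{q^k})_{1\leq i\leq s,\,0\leq k<s}$ is then invertible~\cite[Section~1.3]{Goss}, so all $m_i$ vanish.
\end{proof}

\begin{lemma}[{\cite[Lemma~2.1]{DS3}}]\label{lem:lift}
Let $I$ be an ideal with $p\in I$ and $I^t=0$. If $x\equiv y\pmod I$, then $x^Q=y^Q$ for all powers $Q\geq p^{t-1}$ of $p$.
\end{lemma}

\subsection{Reduction to local rings}\label{subsec:local}
We use primary decomposition as in~\cite[Section~9]{Der} and~\cite[Proposition~2.6]{DS3}. A recurrence sequence or linear-exponential map is defined over a finitely generated subring $R_0\subseteq R$, and takes its values in a finitely generated $R_0$-module $M_0\subseteq M$. Let $\frp_1,\ldots,\frp_\sigma$ be the associated primes of $M_0$. Each is the annihilator of an element of $M_0$. By~\cite[Chapter~3]{Eis}, for some $t$ there is an $R_0$-linear injection
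\begin{equation}\label{eq:local}
M_0\hookrightarrow M_1\times\cdots\times M_\sigma,
\end{equation}
where $M_\nu$ is a finitely generated module over the Artinian local ring $R_\nu=(R_0/\frp_\nu^t)_{\frp_\nu}$. The zero set is the intersection of the zero sets of the $\sigma$ components. These components have the same order, or the same number of terms, as the original map. If $M$ is coprimary, then $\sigma\leq1$.

\section{Realizing $p$-normal sets by linear-exponential maps}\label{sec:realize}

In this section we prove Theorem~\ref{thm:LE}. Put $K=\F_p(X)$ and let $\Omega$ be an algebraic closure of $K$.

\subsection{Equations over fields}
Call $Z\subseteq\Z^n$ \emph{closed} if it is the set of common zeros of finitely many linear-exponential maps over $\Omega$. Sums and products of such maps are again linear-exponential. Therefore closed sets are stable under finite unions and intersections. They are also stable under preimages by affine maps $\Z^{n'}\to\Z^n$. If $p\nmid m$, the coset $\bb+m\Z^n$ is closed: it is defined by the equations $\zeta^{a_j}=\zeta^{b_j}$, where $\zeta$ is a primitive $m$-th root of unity.

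One equation always suffices. Indeed, two maps $f_1,f_2$ are defined over a finite extension $L$ of $K$, and
\begin{equation}\label{eq:single}
\mZ(f_1)\cap\mZ(f_2)=\mZ(f_1^p+\theta f_2^p)\qquad\text{for any }\theta\in L\setminus L^p.
\end{equation}

The following example shows the construction and the difficulty caused by mixed signs.

\begin{example}[The main idea]
We look for equations defining $S=\{q^i-q^j\mid i,j\in\N\}$, where $q$ is large. If $a=q^i-q^j$, then
\[
(X+\alpha)^a\,(X^{q^j}+\alpha)=X^{q^i}+\alpha\qquad\text{for all }\alpha\in\F_q.
\]
So the $q\times4$ matrix with rows $\bigl(1,\ \alpha,\ (X+\alpha)^a,\ \alpha(X+\alpha)^a\bigr)$ has rank at most $3$. Its $4\times4$ minors are linear-exponential maps in $a$, and they no longer mention $i$ and $j$.

However, the minors also vanish at $a=q^i$ and at $a=-q^j$, where one of the two summands has disappeared. Lemma~\ref{lem:indep} will show that nothing worse happens. The extra zeros are then removed by the congruence $a\equiv0\pmod{q-1}$.\hfill$\blacksquare$
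\end{example}

It is essential in the next lemma that the hypothesis on $A$ involves neither the exponents $c_i$ nor the degrees of the $y_i$.

\begin{lemma}[Independence of Frobenius orbits]\label{lem:indep}
Let $A\subseteq\F_Q$ with $|A|>mQ^{1-1/m}$. Let $y_1,\ldots,y_m\in\Omega$ be transcendental over $\F_p$, with $y_i\neq y_j^{Q^k}$ for all $i\neq j$ and $k\in\Z$. If $c_1,\ldots,c_m\in\Z$ and $\prod_i(y_i+\alpha)^{c_i}$ takes the same value for all $\alpha\in A$, then $c_1=\cdots=c_m=0$.
\end{lemma}
\begin{proof}
Suppose some $c_i$ is non-zero, and write $Q=p^e$. The field $L=\F_Q(X,y_1,\ldots,y_m)$ is a function field in one variable over a finite field. Hence $[L:L^p]=p$, and $L$ has a derivation $\partial$ with kernel $L^p$. Each $y_i$ has a non-zero valuation at some place of $L$. So we can write $y_i=z_i^{p^{s_i}}$ with $s_i\in\N$ and $z_i\in L\setminus L^p$.

By Lemma~\ref{lem:shift} there are $u\in\N$ and integers $\kappa_i\in[0,e-e/m]$ with $\kappa_i\equiv u-s_i\pmod e$. Let $A'=\{\beta\in\F_Q\mid\beta^{p^u}\in A\}$, so that $|A'|=|A|$. For $\beta\in A'$ we have
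\[
y_i+\beta^{p^u}=\bigl(z_i+\beta^{p^{\kappa_i}}\bigr)^{p^{s_i}}.
\]
Write $c_ip^{s_i}=p^wd_i$, where $w$ is common to all $i$ and the integers $d_i$ are not all divisible by $p$. As Frobenius is injective, $\prod_i(z_i+\beta^{p^{\kappa_i}})^{d_i}$ has a single value $\mu\in L^\times$ for $\beta\in A'$. Taking logarithmic derivatives shows that
\begin{equation}\label{eq:logder}
\sum_{i=1}^m\frac{d_i\,\partial z_i}{z_i+T^{p^{\kappa_i}}}=\frac{\partial\mu}{\mu}
\end{equation}
holds at every $T=\beta\in A'$. After clearing denominators, this is a polynomial equation in $T$ of degree at most $\sum_ip^{\kappa_i}\leq mQ^{1-1/m}<|A'|$. Thus~\eqref{eq:logder} is an identity in $\Omega(T)$.

The $i$-th denominator equals $(T+z_i^{p^{-\kappa_i}})^{p^{\kappa_i}}$, a power of a linear polynomial. These denominators are pairwise distinct. Indeed, $z_i=z_j$ and $\kappa_i=\kappa_j$ would give $s_i\equiv s_j\pmod e$, and hence $y_i=y_j^{Q^k}$ for some $k\in\Z$. By uniqueness of partial fractions, $d_i\,\partial z_i=0$ for every $i$. Since $\partial z_i\neq0$, all the $d_i$ are divisible by $p$, a contradiction.
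\end{proof}

\begin{proposition}\label{prop:twosided}
For all $\bc_1,\ldots,\bc_r\in\Z^n$ and every power $q$ of $p$, the set
\[
U=\Z^n\cap\{q^{k_1}\bc_1+\cdots+q^{k_r}\bc_r\mid k_1,\ldots,k_r\in\Z\}
\]
is closed.
\end{proposition}
\begin{proof}
For $r=0$, use the equations $X^{a_j}=1$. Let $r\geq1$ and $C=\sum_i\|\bc_i\|$. Choose $Q=q^N$ so large that
\begin{equation}\label{eq:Q}
Q-r>(r+1)Q^{1-1/(r+1)}\qquad\text{and}\qquad Q-1>CQ^{1-1/r}.
\end{equation}
Fix $\kappa_1,\ldots,\kappa_r\in\{0,\ldots,N-1\}$, put $\bb_i=q^{\kappa_i}\bc_i$, and let
\[
U'=\Z^n\cap\{Q^{k_1}\bb_1+\cdots+Q^{k_r}\bb_r\mid k_1,\ldots,k_r\in\Z\}.
\]
The finitely many sets $U'$ cover $U$. So it suffices to find a closed set $W$ with $U'\subseteq W\subseteq U$. We construct a closed set containing $U'$, describe its points, and then remove the unwanted ones.

\smallskip
\textbf{Step 1: elimination.}
For $1\leq j\leq n$ and $\alpha\in\F_Q$, define polynomials in $x_1,w_1,\ldots,x_r,w_r$ by
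\[
P^+_{j\alpha}=\prod_{i:\,b_{ij}>0}(x_i+\alpha w_i)^{b_{ij}},\qquad
P^-_{j\alpha}=\prod_{i:\,b_{ij}<0}(x_i+\alpha w_i)^{-b_{ij}}.
\]
With further variables $z_{j\alpha}$, consider the equations
\begin{equation}\label{eq:system}
z_{j\alpha}\,P^-_{j\alpha}\,P^+_{j\beta}=z_{j\beta}\,P^-_{j\beta}\,P^+_{j\alpha}\qquad(1\leq j\leq n,\ \alpha,\beta\in\F_Q).
\end{equation}
Both sides are homogeneous of degree $|b_{ij}|$ in the pair $(x_i,w_i)$. So~\eqref{eq:system} defines a Zariski closed subset of $\Omega^{nQ}\times\PP^1(\Omega)^r$. Projective varieties are complete, so its projection $V\subseteq\Omega^{nQ}$ is Zariski closed. Substituting $z_{j\alpha}=(X+\alpha)^{a_j}$ into the equations of $V$ gives linear-exponential equations. Hence
\[
W_0=\bigl\{\ba\in\Z^n\bigm|\bigl((X+\alpha)^{a_j}\bigr)_{j,\alpha}\in V\bigr\}
\]
is closed.

Let $\ba=\sum_iQ^{k_i}\bb_i\in U'$, and take $x_i=X^{Q^{k_i}}$, $w_i=1$. Then $x_i+\alpha=(X+\alpha)^{Q^{k_i}}$, also when $k_i<0$. Thus $(X+\alpha)^{a_j}P^-_{j\alpha}=P^+_{j\alpha}$ for all $j,\alpha$, and~\eqref{eq:system} holds. This proves $U'\subseteq W_0$.

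\smallskip
\textbf{Step 2: the points of $W_0$.}
We claim that every $\ba\in W_0$ can be written as
\begin{equation}\label{eq:subsum}
\ba=\sum_{i\in I}Q^{k_i}\bb_i\qquad\text{with }I\subseteq\{1,\ldots,r\},\ k_i\in\Z.
\end{equation}
Choose points $[x_i:w_i]$ satisfying~\eqref{eq:system} for $z_{j\alpha}=(X+\alpha)^{a_j}$, each normalized as $[x_i:1]$ or $[1:0]$. Let $A$ be the set of $\alpha\in\F_Q$ for which no $x_i+\alpha w_i$ vanishes. Then $|A|\geq Q-r$. By~\eqref{eq:system}, for each $j$ the element
\begin{equation}\label{eq:const}
(X+\alpha)^{-a_j}\prod_{i=1}^r(x_i+\alpha w_i)^{b_{ij}}
\end{equation}
is independent of $\alpha\in A$.

Let $\Gamma$ be the group of functions $A\to\Omega^\times$ modulo the constant functions, and work in the vector space $\Gamma\otimes\Q$. If $[x_i:w_i]$ is defined over a finite field, the function $\alpha\mapsto x_i+\alpha w_i$ has finite order, so its class is zero. For $y$ transcendental over $\F_p$, let $[y]$ be the class of $\alpha\mapsto y+\alpha$. Then $[y^{Q^k}]=Q^k[y]$ for $k\in\Z$, and~\eqref{eq:const} gives
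\[
a_j[X]=\sum_{i:\ x_i\text{ transcendental}}b_{ij}[x_i].
\]
The element $X$ and the transcendental $x_i$ lie in at most $r+1$ orbits of the automorphism $y\mapsto y^Q$. Choose one representative of each orbit, including $X$. Their classes are linearly independent, by Lemma~\ref{lem:indep} and~\eqref{eq:Q}. Let $I$ be the set of $i$ such that $x_i=X^{Q^{k_i}}$ for some $k_i\in\Z$. Comparing coefficients of $[X]$ gives $a_j=\sum_{i\in I}Q^{k_i}b_{ij}$. Neither $I$ nor the $k_i$ depend on $j$, so~\eqref{eq:subsum} follows.

\smallskip
\textbf{Step 3: restoring the missing summands.}
Define the closed set
\[
W=W_0\cap\bigl(\bb_1+\cdots+\bb_r+(Q-1)\Z^n\bigr).
\]
Reduction modulo $Q-1$ is defined on $\Z[1/p]$ and sends every $Q^k$, $k\in\Z$, to $1$. Hence $U'\subseteq W$.

Conversely, let $\ba\in W$. Write it as in~\eqref{eq:subsum} and let $J$ be the complement of $I$. The congruence defining $W$ says that $\sum_{i\in J}q^{\kappa_i}\bc_i\equiv0\pmod{Q-1}$. By Lemma~\ref{lem:shift}, there are $u\in\N$ and integers $\kappa_i'\in[0,N-N/r]$ with $\kappa'_i\equiv\kappa_i+u\pmod N$. Multiplying by $q^u$, we get
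\[
\sum_{i\in J}q^{\kappa'_i}\bc_i\equiv0\pmod{Q-1}.
\]
This integer vector has norm at most $CQ^{1-1/r}<Q-1$, so it is zero. Therefore
\[
\ba=\sum_{i\in I}q^{Nk_i+\kappa_i}\bc_i+\sum_{i\in J}q^{\kappa_i'}\bc_i\in U.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LE}(ii)]
Let $D$ be as in~\eqref{eq:nested}, and let $\delta$ be a common denominator of $\ba_0,\ldots,\ba_r$. Then $\widehat D$ is the preimage, under $\ba\mapsto\delta(\ba-\ba_0)$, of the set $U$ with $\bc_i=\delta\ba_i$. So $\widehat D$ is closed. By the stability properties above, every complete $p$-normal set is closed, and by~\eqref{eq:single} it is the zero set of one map.

Conversely, let $f$ be linear-exponential over a field $F$ of characteristic $p$. We may assume that $F$ is algebraically closed. Write $f=\sum_im_i\chi_i$ with homomorphisms $\chi_i\colon\Z^n\to F^\times$. As $F^\times$ is divisible, we can extend the $\chi_i$, and hence $f$, to $\Q^n$. By Theorem~\ref{thm:DS} and Lemma~\ref{lem:product}, $\mZ(f)$ is a finite union of sets $(\bb+p^um\Z^s)\times D$ with $p\nmid m$, in suitable bases. It suffices to show that $f$ also vanishes on the larger set $(\bb+m\Z^s)\times\widehat D$.

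Let $\Lambda=m\Z^s\times\{0\}$. Since $F^\times$ has no $p$-torsion, distinct characters of $\Lambda$ remain distinct on $p^u\Lambda$. By linear independence of characters, if $f$ vanishes on $\bx+p^u\Lambda$ then it vanishes on $\bx+\Lambda$. This removes the factor $p^u$. Next, for $\bx,\bv\in\Q^n$ and $k\in\Z$ we have
\[
f(\bx+q^k\bv)=\sum_im_i\chi_i(\bx)\,\chi_i(\bv)^{q^k}.
\]
By Lemma~\ref{lem:moore}, vanishing for all $k\in\N$ implies vanishing for all $k\in\Z$. Apply this to the exponents $k_1,\ldots,k_r$ of $D$, one at a time.
\end{proof}

For example, the last argument shows that $\{p^k\mid k\geq1\}$ is not the zero set of a linear-exponential map over a field of characteristic $p$: such a map would also vanish at $1$.

\subsection{Equations over rings}
Call $S\subseteq\Z^n$ \emph{realizable} if it is the zero set of a linear-exponential map over a finite-dimensional commutative $K$-algebra. Closed sets are realizable. So is the coset $\bb+m\Z^n$ for \emph{every} $m\geq1$: use the map $\ba\mapsto\boldsymbol Y^{\ba}-\boldsymbol Y^{\bb}$ over $K[Y_1,\ldots,Y_n]/\langle Y_1^m-1,\ldots,Y_n^m-1\rangle$.

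If $f,f'$ are linear-exponential over algebras $A,A'$, then so are $(f,f')$ over $A\times A'$ and $f\otimes f'$ over $A\otimes_KA'$. Their zero sets are $\mZ(f)\cap\mZ(f')$ and $\mZ(f)\cup\mZ(f')$. Thus realizable sets are stable under finite unions and intersections, as well as under affine preimages, and in particular translations.

\begin{proposition}\label{prop:realizable}
Every $p$-normal subset of $\Z^n$ is realizable.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:product} it suffices to treat an elementary $p$-nested set. Using the map $\ba\mapsto\delta(\ba-\ba_0)$ as above, we reduce to $D=\{\sum_{i=1}^rq^{k_i}\bc_i\mid k_i\in\N\}$ with $\bc_i\in\Z^n$. For $J\subseteq\{1,\ldots,r\}$, let $D_J$ be the set defined in the same way from the $\bc_i$ with $i\in J$. Put $C=\sum_i\|\bc_i\|$, choose $h\geq1$ with $q^h>C$, and let $N=(r+1)h$.

\begin{quote}
\textbf{Claim.} $\widehat{D_J}\cap q^N\Z^n\subseteq D_J$.

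\smallskip
$\blacktriangleright$ Let $\ba=\sum_{i\in J}q^{k_i}\bc_i\in q^N\Z^n$ with $k_i\in\Z$. One of the $r+1$ intervals $[sh,(s+1)h)$, $0\leq s\leq r$, contains no $k_i$. Let $\ba'$ be the sum of the terms with $k_i<sh$. Both $\ba$ and the remaining terms lie in $q^{(s+1)h}\Z^n$, hence so does $\ba'$. But $\|\ba'\|\leq Cq^{sh}<q^{(s+1)h}$, so $\ba'=0$. We can therefore add the same large integer to all exponents occurring in $\ba'$ without changing $\ba$. All exponents are then non-negative.\hfill$\blacktriangleleft$
\end{quote}

It follows that
\[
D=\bigcup_{J}\ \bigcup_{0\leq k_i<N\ (i\notin J)}\Bigl(\sum_{i\notin J}q^{k_i}\bc_i+\bigl(\widehat{D_J}\cap q^N\Z^n\bigr)\Bigr).
\]
The claim gives the inclusion $\supseteq$. For $\subseteq$, take $J=\{i\mid k_i\geq N\}$. The right-hand side is realizable by Proposition~\ref{prop:twosided}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LE}(i)]
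Necessity is Theorem~\ref{thm:DS}. For sufficiency, realize each $S_p$ over an $\F_p(X)$-algebra, and take the product of these algebras over $p\mid\ell$.
\end{proof}

\section{The zero sets of linear recurrence sequences}\label{sec:class}

A sum of linear recurrence sequences is again one, as we see by multiplying their polynomials. Over a field, a map on $\N^n$ is a linear recurrence sequence exactly when its shifts span a finite-dimensional space. So in that case the class is also stable under products. The indicator function of an ultimately periodic set, for instance of a cell, is a linear recurrence sequence with polynomials $T^t(T^N-1)$.

\begin{proposition}\label{prop:poly}
Every $p$-normal set $S\subseteq\N^n$ is the zero set of a linear recurrence sequence over $\F_p[X]$.
\end{proposition}
\begin{proof}
First suppose that $S=S'\cap\N^n$ with $S'$ $p$-normal in $\Z^n$. By Proposition~\ref{prop:realizable}, $S'=\mZ(f)$ for a linear-exponential map $f$ over a finite-dimensional $K$-algebra. Every base of $f$ is a root of a monic polynomial over $K$. So the coordinates of $f$ in a $K$-basis are linear recurrence sequences over $K$. Combining them by~\eqref{eq:single} with $\theta=X$, we obtain one sequence over $K$ with zero set $S$.

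For general $S$, this gives for each cell $L$ of a suitable level a sequence $\gamma_L$ whose zero set agrees with $S$ on $L$. Then $\gamma=\sum_L\mathbf 1_L\gamma_L$ has zero set $S$.

Finally, let $\delta\in\F_p[X]\setminus\{0\}$ be a common denominator of the coefficients of the polynomials $g_j$ of $\gamma$ and of its values on $\{0,\ldots,d-1\}^n$, where $d$ is its order. The sequence $\delta^{1+a_1+\cdots+a_n}\gamma(\ba)$ has the same zeros as $\gamma$. Its monic polynomials $\delta^dg_j(T/\delta)$ and its initial values are defined over $\F_p[X]$, hence so are all its values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
\textbf{Sufficiency.}
If $\Pi_0$ is empty, multiply the indicator function of $\N^n\setminus P$ by a non-zero element of $M$. Otherwise, absorb $P$ into one of the sets $S_p$. For $p\in\Pi_0$, choose $x_p\in R$ and $m_p\in M$ as in the definition of $\Pi(M)$. The map
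\[
\iota_p\colon\F_p[X]\to M,\qquad h\mapsto h(x_p)m_p
\]
is well defined because $pm_p=0$. Its kernel is an ideal and its image is infinite, so it is injective. Let $\gamma_p$ be a sequence over $\F_p[X]$ with zero set $S_p$. Then $\iota_p\circ\gamma_p$ is a linear recurrence sequence in $M$: lift the coefficients of the recurrences to $\Z[X]$ and evaluate them at $x_p$. These sequences take values in different primary components of the abelian group $M$. Hence their sum has zero set $\bigcap_{p\in\Pi_0}S_p$.

\smallskip
\textbf{Necessity.}
Ultimately periodic sets and $p$-normal sets are each stable under finite intersections. By~\eqref{eq:local} it is therefore enough to consider the component $\gamma_\nu$ in one module $M_\nu$. There are three cases.

Suppose $R_0/\frp_\nu$ is finite. Then the rings $(R_0/\frp_\nu^t)[T]/\langle g_j\rangle$ are finite, so the powers of $T$ in them are ultimately periodic. Hence $\mZ(\gamma_\nu)$ is ultimately periodic.

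Suppose $R_0/\frp_\nu$ is infinite of characteristic $p>0$. Being a finitely generated domain, it contains the class of some $x\in R_0$ that is transcendental over $\F_p$. If $m\in M_0$ has annihilator $\frp_\nu$, then $pm=0$ and the elements $x^km$ are distinct. So $p\in\Pi(M)$. Since $p^tM_\nu=0$, the set $\mZ(\gamma_\nu)$ is $p$-normal by Theorem~\ref{thm:DS}.

Suppose $R_0/\frp_\nu$ has characteristic $0$. Then no positive integer kills $M$, so $n=1$. By Cohen's structure theorem~\cite[Theorem~7.7]{Eis}, $R_\nu$ is a finite-dimensional algebra over a field $F$ of characteristic $0$. So is $R_\nu[T]/\langle g_1\rangle$, and hence $g_1$ divides a monic polynomial in $F[T]$. The finitely many $F$-coordinates of $\gamma_\nu$ are thus linear recurrence sequences over $F$. By the Skolem-Mahler-Lech theorem, $\mZ(\gamma_\nu)$ is ultimately periodic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
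In $\Z_{/\ell}[X]$, take $x_p=X$ and $m_p=\ell/p$ in the proof above. To find $\gamma_p$, enumerate the sequences over $\F_p[X]$, compute their zero sets by Theorem~\ref{thm:DS}, and test equality with $S_p$. The search stops by Proposition~\ref{prop:poly}. For the last assertion, a field of characteristic $p$ that is not algebraic over $\F_p$ contains a copy of $\F_p[X]$.
\end{proof}

\section{Bounds on the depth}\label{sec:depth}

In this section we prove Theorem~\ref{thm:depth}. We first describe the zero set by subvarieties of tori whose dimension does not depend on the ring. We then show that each exponent that cannot be removed uses up one dimension.

\subsection{From modules to subvarieties}
The next lemma is a polynomial version of the internal representation of Dong and Shafrir~\cite[Proposition~3.3]{DS3}, and its proof follows theirs. We need the additional observation that the number of variables stays fixed while the number of terms grows.

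\begin{lemma}\label{lem:zariski}
Let $R$ be a local ring with maximal ideal $\frm$, where $\frm^t=0$ and $F=R/\frm$ has characteristic $p$. For every sufficiently large power $Q$ of $p$, the following holds. For each $R$-module $M$ and each polynomial $\Phi\in M[Y_1,\ldots,Y_\rho]$, there is an algebraic set $V\subseteq F^\rho$ such that
\[
\Phi(y_1^Q,\ldots,y_\rho^Q)=0\iff(\overline{y_1},\ldots,\overline{y_\rho})\in V\qquad\text{for all }\by\in R^\rho.
\]
\end{lemma}
\begin{proof}
If the statement holds for $Q$, it holds for $pQ$, on replacing $V$ by its preimage under Frobenius. Put $q=p^t$. We show by induction on $u$ that the exponent $q^u$ works for all modules with $\frm^uM=0$. The case $u=0$ is trivial, and the case $u=t$ is the lemma.

Write $\Phi=\sum_\mu\boldsymbol Y^\mu m_\mu$, where $\mu$ ranges over a finite set of multi-indices. The set
\[
\Lambda=\Bigl\{(x_\mu)_\mu\Bigm| x_\mu\in F,\ \sum_\mu x_\mu^q\,\overline{m_\mu}=0\text{ in }M/\frm M\Bigr\}
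\]
is an $F$-linear subspace. Lift the matrix of a linear projection onto $\Lambda$ to a matrix $(s_{\mu\lambda})$ over $R$, and put
\[
\Psi=\sum_\mu\Bigl(\sum_\lambda s_{\mu\lambda}\boldsymbol Y^\lambda\Bigr)^qm_\mu.
\]
Modulo $\frm M$ this is $\sum_\lambda\boldsymbol Y^{q\lambda}\sum_\mu\overline{s_{\mu\lambda}}^{\,q}\,\overline{m_\mu}$, which vanishes because the columns of the projection lie in $\Lambda$. So $\Psi$ has coefficients in $\frm M$.

Let $\bz\in R^\rho$. Then $\Phi(z_1^q,\ldots,z_\rho^q)\in\frm M$ if and only if $(\overline{\bz}^{\mu})_\mu\in\Lambda$. In that case $\sum_\lambda s_{\mu\lambda}\bz^\lambda\equiv\bz^\mu\pmod\frm$ for all $\mu$, and Lemma~\ref{lem:lift} gives $\Psi(\bz)=\Phi(z_1^q,\ldots,z_\rho^q)$. Hence
\[
\Phi(z_1^q,\ldots,z_\rho^q)=0\iff(\overline{\bz}^\mu)_\mu\in\Lambda\ \text{ and }\ \Psi(\bz)=0.
\]
Take $z_i=y_i^{q^{u-1}}$ and apply the induction hypothesis to $\Psi$ and $\frm M$.
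\end{proof}

\subsection{Counting dimensions}
Closures of Frobenius orbits and their stabilizers are familiar tools for the Mordell-Lang problem in characteristic $p$; compare~\cite{MS,CGSZ}. Here we must handle several tori at once. For $I\subseteq\{1,\ldots,n\}$, let $\Z^I\leq\Z^n$ be the corresponding coordinate subgroup. In this subsection a bar denotes Zariski closure in a torus, and $G^\circ$ is the identity component of an algebraic group $G$.

\begin{proposition}\label{prop:dim}
For $\nu=1,\ldots,\sigma$, let $F_\nu$ be algebraically closed of characteristic $p$, let $\chi_\nu\colon\Z^n\to(F_\nu^\times)^{\rho_\nu}$ be a homomorphism, and let $V_\nu\subseteq(F_\nu^\times)^{\rho_\nu}$ be Zariski closed. Let $1\leq w(1)\leq\cdots\leq w(n)$ be integers with $\dim\overline{\chi_\nu(\Z^I)}\leq w(|I|)$ for all $\nu$ and all $I\neq\emptyset$. Then $Z=\bigcap_\nu\chi_\nu^{-1}(V_\nu)$ is $p$-normal of depth at most
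\[
\max_{1\leq s\leq\min(n,\sigma)}s\bigl(w(n+1-s)-1\bigr).
\]
\end{proposition}
\begin{proof}
The set $Z$ is defined by finitely many linear-exponential equations over fields, so it is $p$-normal. It suffices to show that each $p$-succinct set $H+D\subseteq Z$ lies in a $p$-normal subset of $Z$ of the stated depth. Write $D$ as in~\eqref{eq:nested}, and extend each $\chi_\nu$ to a homomorphism on $\Q^n$.

\smallskip
\textbf{Step 1: irreducibility.}
We may assume that all the sets
\[
\overline{\chi_\nu(H)}\qquad\text{and}\qquad C_{\nu i}=\overline{\{\chi_\nu(q^k\ba_i)\mid k\in\N\}}\quad(1\leq i\leq r)
\]
are irreducible. For the first kind, split $H$ into cosets of the finite-index subgroup that each $\chi_\nu$ maps into $\overline{\chi_\nu(H)}{}^\circ$.

For the second kind, let $\by=\chi_\nu(\ba_i)$. By Lemma~\ref{lem:moore}, the polynomials vanishing on $C_{\nu i}$ form the kernel of the map $F_\nu[\boldsymbol Y]\to F_\nu\otimes_{\F_q}\F_q(\by)$ with $\boldsymbol Y\mapsto1\otimes\by$. This kernel is prime if the extension $\F_q(\by)/\F_q$ is regular. The algebraic closure of $\F_p$ in $\F_p(\by)$ is finite. Choose $N$ such that $\F_{q^N}$ contains it for all $\nu,i$. Then $\F_{q^N}(\by)$ and its intermediate fields are regular over $\F_{q^N}$. Now split $D$ according to the residues of the $k_i$ modulo $N$. This replaces $q$ by $q^N$ and each $\by$ by a power of itself, as required.

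\smallskip
\textbf{Step 2: one torus.}
Fix $\nu$, and write $\chi=\chi_\nu$ and $C_i=C_{\nu i}$. The set $Y=\overline{\chi(H+D)}$ is contained in $V_\nu$. It is the closure of $\chi(\ba_0)\overline{\chi(H)}\,C_1\cdots C_r$, so it is irreducible. Let $\Gamma$ be its stabilizer in the torus, and put
\[
H_\nu=\Z^n\cap\chi^{-1}(\Gamma),\qquad c_\nu=n-\operatorname{rank}H_\nu,\qquad J_\nu=\{i\geq1\mid\ba_i\notin\Q H_\nu\}.
\]
Then $H\subseteq H_\nu$ and $\chi(H_\nu+D)\subseteq V_\nu$.

\begin{quote}
\textbf{Claim.} If $c_\nu\geq1$, then $|J_\nu|\leq w(c_\nu)-1$.

\smallskip
$\blacktriangleright$ Define irreducible sets $Y_0=\chi(\ba_0)\Gamma^\circ$ and $Y_i=\overline{Y_{i-1}C_i}$. As $\overline{\chi(H)}\subseteq\Gamma^\circ$ and $\Gamma^\circ Y=Y$, we have $Y_r=Y$. Suppose $\dim Y_i=\dim Y_{i-1}$. Then $cY_{i-1}=Y_i$ for every $c\in C_i$. Taking $c=\chi(\ba_i)$ and $c=\chi(q\ba_i)$, we see that $\chi((q-1)\ba_i)$ stabilizes $Y_{i-1}$, and hence $Y$. So $(q-1)\ba_i\in H_\nu$ and $i\notin J_\nu$. This proves
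\[
|J_\nu|\leq\dim Y-\dim\Gamma.
\]
Let $G=\overline{\chi(\Z^n)}$, which contains $Y$. If $\dim Y=\dim G$, then $Y$ is a coset of $G^\circ$, so $\Gamma=G^\circ$ and $c_\nu=0$. Hence $\dim Y\leq\dim G-1$. Finally, choose $I$ with $|I|=c_\nu$ such that $H_\nu+\Z^I$ has finite index in $\Z^n$. This shows $\dim G\leq\dim\Gamma+w(c_\nu)$. The three inequalities give the claim.\hfill$\blacktriangleleft$
\end{quote}

\textbf{Step 3: all tori.}
Put $H'=\bigcap_\nu H_\nu$. Then $H+D\subseteq H'+D\subseteq Z$ and $\Q H'=\bigcap_\nu\Q H_\nu$. Choose a minimal set $\Sigma$ of indices with $\Q H'=\bigcap_{\nu\in\Sigma}\Q H_\nu$, and let $s=|\Sigma|$. Intersect these $s$ subspaces one after another, starting with any of them. By minimality the dimension drops at each step. Thus $1\leq c_\nu\leq n+1-s$ for every $\nu\in\Sigma$.

By the claim, at most $s(w(n+1-s)-1)$ of the vectors $\ba_1,\ldots,\ba_r$ lie outside $\Q H'$, and none do if $s=0$. If $\ba_i\in\Q H'$, then $q^k\ba_i$ takes finitely many values modulo $H'$. So $H'+D$ is a finite union of $p$-succinct sets in which the exponents belonging to all such $\ba_i$ are fixed. These sets have the required depth.
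\end{proof}

\subsection{Proof of the upper bounds}
The module $M$ is the direct sum of its $p$-primary components for $p\mid\ell$. Let $S_p$ be the zero set of the corresponding component of the given map. Theorem~\ref{thm:DS} computes some presentation of $S_p$. If a presentation of the required depth exists, we can find one by enumeration, since equality of $p$-normal sets is decidable. So only existence has to be proved.

We may assume that a power of $p$ kills $M$ and that the map is non-zero. Apply~\eqref{eq:local}. All the rings $R_\nu$ have residue characteristic $p$, and $\sigma=1$ in the coprimary case. Below, $Q$ is one power of $p$ that is large enough for all $\nu$, and $\bb$ ranges over $\{0,\ldots,Q-1\}^n$.

\smallskip
\textbf{Linear-exponential maps.}
In each $M_\nu$ we have
\[
\br_1^{-Q\ba}f(Q\ba+\bb)=\br_1^{\bb}m_1+\sum_{i=2}^k\bigl((\br_i/\br_1)^{\ba}\bigr)^Q\,\br_i^{\bb}m_i.
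\]
By Lemma~\ref{lem:zariski}, the set of $\ba$ where this vanishes is $\chi_\nu^{-1}(V_\nu)$ for some algebraic set $V_\nu$. Here $\chi_\nu(\ba)$ lists the residues of the $k-1$ elements $(\br_i/\br_1)^{\ba}$. Pass to the algebraic closures of the residue fields and apply Proposition~\ref{prop:dim} with $w(c)=k-1$. The set $Z_{\bb}=\{\ba\mid f(Q\ba+\bb)=0\}$ then has depth at most $\min(n,\sigma)(k-2)$. The same holds for $\mZ(f)=\bigcup_{\bb}(QZ_{\bb}+\bb)$.

\smallskip
\textbf{Linear recurrence sequences.}
We first make the $g_j$ split without increasing $\sigma$. Adjoining roots one at a time gives a finite free $R_\nu$-algebra over which they all split. It is a product of Artinian local rings. Any one factor $R'$ is a non-zero projective, hence free, $R_\nu$-module. So $R'$ is faithfully flat and $M_\nu\to M_\nu\otimes R'$ is injective. Replace $R_\nu,M_\nu$ by $R',M_\nu\otimes R'$.

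Fix $\nu$, and let $\frm$ be the maximal ideal of $R_\nu$. Choose roots $r_{ji}$ of $g_j$, one from each class modulo $\frm$ that contains a root. There are at most $d$ of them. The Artinian ring $R_\nu[T]/\langle g_j\rangle$ has the maximal ideals $\langle\frm,T-r_{ji}\rangle$. It is the product of the corresponding local rings; let $\varepsilon_{ji}(T)$ be their idempotents. Lemma~\ref{lem:lift}, applied in each factor, gives for large $Q$
\begin{equation}\label{eq:idem}
T^{Qa}\equiv\sum_ir_{ji}^{Qa}\,\varepsilon_{ji}(T)\pmod{g_j}\qquad(a\geq1).
\end{equation}
(Compare~\cite[Proposition~4.6]{DS3}.) The terms with $r_{ji}\in\frm$ vanish for large $Q$, and we discard them.

Fix a cell of level $Q$, and let $J$ be the set of coordinates in which it is a ray. Its points are of the form $Q\ba+\bb$, with $a_j\geq1$ for $j\in J$ and $a_j=0$ otherwise. Substitute $T=E_j$ in~\eqref{eq:idem} for $j\in J$. At these points we obtain
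\[
\gamma_\nu(Q\ba+\bb)=\sum_{(i_j)_{j\in J}}\ \prod_{j\in J}r_{ji_j}^{Qa_j}\cdot\Bigl(\prod_{j\in J}\varepsilon_{ji_j}(E_j)\,\gamma_\nu\Bigr)(\bb).
\]
An empty sum imposes no condition. Otherwise, divide by the unit $\prod_{j\in J}r_{j1}^{Qa_j}$. The result is a polynomial in the $Q$-th powers of the elements $(r_{ji}/r_{j1})^{a_j}$ with $j\in J$ and $i\neq1$. By Lemma~\ref{lem:zariski}, its zero set in $\Z^n$ has the form $\chi_\nu^{-1}(V_\nu)$. Each coordinate of $\chi_\nu$ depends on a single $a_j$, and at most $d-1$ coordinates belong to each $j$. So Proposition~\ref{prop:dim} applies with $w(c)=c(d-1)$.

The intersection $Z_{J,\bb}$ of these sets over all $\nu$ therefore has depth at most $B(n,d)$, and at most $n(d-1)-1$ if $\sigma=1$. On the chosen cell, $\mZ(\gamma)$ agrees with $\bigcup_{\bb}(QZ_{J,\bb}+\bb)$. This proves the upper bounds in Theorem~\ref{thm:depth}.\qed

\subsection{Proof of optimality}
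For a non-empty set $A\subseteq\F_Q$, put $\lambda_\alpha=\prod_{\beta\in A\setminus\{\alpha\}}(\alpha-\beta)^{-1}$ and
\[
\phi_A(a)=\sum_{\alpha\in A}\lambda_\alpha(X+\alpha)^a-1\in\F_Q(X).
\]
This is the type of equation used in~\cite{CGSZ}. By Lagrange interpolation, $\sum_\alpha\lambda_\alpha h(\alpha)=1$ for every monic polynomial $h$ of degree $|A|-1$. Taking $h(T)=\prod_i(X^{Q^{k_i}}+T)$ shows that $\phi_A$ vanishes at every sum of $|A|-1$ powers of $Q$. On the other hand, for $v\neq0$ the elements $1$ and $(X+\alpha)^v$, $\alpha\in A$, are distinct. By the Vandermonde determinant, $\mZ(\phi_A)$ contains no non-constant arithmetic progression with $|A|+1$ terms.

\begin{lemma}\label{lem:lower}
Let $\psi\colon\Z^s\to\Z^n$ be given by a matrix with entries in $\N$ and no zero row. Let $S$ be $p$-normal of depth at most $r$, in $\Z^n$ or $\N^n$. If $\psi^{-1}(S)\cap\N^s=\mZ(\phi_A)^s\cap\N^s$, then $r\geq s(|A|-1)$.
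\end{lemma}
\begin{proof}
We may assume $|A|\geq2$. We first note that a set $\{\sum_{i=1}^rq^{k_i}\bc_i\mid k_i\in\N\}$ with integer vectors $\bc_i$ has $O((\log N)^r)$ elements of norm at most $N$. Indeed, let $C=\sum_i\|\bc_i\|$, $q^h>C+1$ and $\kappa=\lceil\log_qN\rceil$. Given such an element, some interval $[\kappa+jh,\kappa+(j+1)h)$ with $0\leq j\leq r$ contains none of its exponents. The terms with exponents above this interval have a sum that is divisible by $q^{\kappa+(j+1)h}$ and has norm at most $N+Cq^{\kappa+jh}$. So this sum vanishes. The element is thus a subsum with all exponents below $\kappa+rh$, which gives the count.

Choose $t$ such that on $[t,\infty)^n$ the set $S$ agrees with a finite union of sets $H+D$, each with at most $r$ exponents. Note that $\psi$ maps $[t,\infty)^s$ into $[t,\infty)^n$. Consider one set $H+D$.

Suppose $\psi(\bv)\in H$ for some $\bv\neq0$. Then no $\bu$ with all entries at least $t+|A|\,\|\bv\|$ satisfies $\psi(\bu)\in H+D$. Otherwise $\bu,\bu+\bv,\ldots,\bu+|A|\bv$ would all lie in $\mZ(\phi_A)^s$.

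If there is no such $\bv$, then $\psi$ induces an injection $\Z^s\to\Q^n/\Q H$. Apply the count above to the image of $D$ in this quotient, after translating and scaling. It shows that $O((\log N)^r)$ vectors $\bu$ of norm at most $N$ satisfy $\psi(\bu)\in H+D$.

Hence, for some $t'$, the set $\mZ(\phi_A)^s\cap[t',N]^s$ has $O((\log N)^r)$ elements. Sums of distinct powers of $Q$ show that for large $N$ it has at least a positive constant times $(\log N)^{s(|A|-1)}$ elements.
\end{proof}

We apply the lemma to four examples. In each, $\ell=p$, $L=\F_Q(X)$, and $Q$ is large enough for $\F_Q$ to contain a set $A$ of the stated size. The coefficients $\lambda_\alpha$ are always those of the whole set $A$.

\begin{enumerate}[label=(\roman*)]
\item Let $|A|=k-1$. The map $\ba\mapsto\phi_A(a_1)$ has $k$ terms over the field $L$. With $\psi(u)=(u,\ldots,u)$, the depth is at least $k-2$.

\item Let $|A|=k-1$. The map $\ba\mapsto(\phi_A(a_1),\ldots,\phi_A(a_n))$ has $k$ terms over the ring $L^n$. In the term belonging to $\alpha$, the $j$-th base has entry $X+\alpha$ in position $j$ and $1$ elsewhere. With $\psi$ the identity, the depth is at least $n(k-2)$.

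\item Let $A$ be a disjoint union of sets $A_1,\ldots,A_n$ of size $d-1$. The sequence
\[
\gamma(\ba)=\sum_{j=1}^n\sum_{\alpha\in A_j}\lambda_\alpha(X+\alpha)^{a_j}-1
\]
has order $d$ over $L$, with $g_j=(T-1)\prod_{\alpha\in A_j}(T-X-\alpha)$. With $\psi(u)=(u,\ldots,u)$, the depth is at least $n(d-1)-1$. For $n\leq2$ this equals $B(n,d)$.

\item Let $n=3$, and let $A$ be a disjoint union of sets $A_1,A_2$ of size $d-1$. Put
\[
\eta(a_1,a_2,a_3)=\sum_{\alpha\in A_1}\lambda_\alpha(X+\alpha)^{a_1}+\sum_{\alpha\in A_2}\lambda_\alpha(X+\alpha)^{a_3-a_2}-1.
\]
In each direction $\eta$ has $d$ distinct bases, one of which is $1$. So $\gamma(\ba)=(\eta(a_1,a_2,a_3),\eta(a_2,a_1,a_3))$ has order $d$ over $L\times L$. For $\psi(u,v)=(u,v,u+v)$ we have $\gamma(\psi(u,v))=(\phi_A(u),\phi_A(v))$. The depth is therefore at least $2(2d-3)=B(3,d)$.
\end{enumerate}

This completes the proof of Theorem~\ref{thm:depth}.\qed

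\end{document}
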